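\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\OO}{\mathcal O}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Maximal regularity in function spaces]
{Maximal regularity for the heat equation in function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
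We determine the Banach function spaces $X$ over $\R^d$ in which the heat
equation has maximal $L^p$-regularity. They are the UMD spaces for which the
Hardy--Littlewood maximal operator is bounded on $X$ and on its associate space.
The answer is the same for all symmetric uniformly elliptic operators in
divergence form with real measurable coefficients. On arbitrary open sets, and
for any boundary conditions, the UMD property remains necessary for parabolic
operators with continuous leading coefficients and for the Stokes system. Maximal
regularity therefore fails in the Lorentz spaces $L^{q,1}$ and $L^{q,\infty}$, in
Morrey spaces, and in a superreflexive space on which the Laplacian is
$R$-sectorial.

We also obtain a complete classification in the Triebel--Lizorkin scale. In
particular, maximal $L^p$-regularity fails in the Hardy space $H^1$ and in
$\BMO$, where the best constant for data involving $N$ dyadic frequency scales is
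of order $\sqrt N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\in(1,\infty)$ and let $X$ be a space of functions on $\R^d$. The heat
equation
\[
   \partial_tu-\Delta u=f,\qquad u(0)=0,
\]
has maximal $L^p$-regularity in $X$ if its solutions satisfy
\begin{equation}\label{eq:MR}
   \|\partial_tu\|_{L^p(\R_+;X)}\le C\|f\|_{L^p(\R_+;X)}.
\end{equation}
This estimate is the basis of the fixed point approach to quasilinear parabolic
equations; see \cite[Chapters 17, 18]{HNVW3}. In applications the space $X$ is
often dictated by scaling. It may then be a Lorentz or Morrey space, the Hardy
space $H^1$, or $\BMO$.

There are two general methods for proving \eqref{eq:MR}. The theorem of Weis
\cite{Weis} applies in UMD spaces. The theorem of Da Prato and Grisvard
\cite{DPG} applies in real interpolation spaces, including non-reflexive Besov
spaces, so that the UMD property is not necessary in general. The main negative
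results are of a different nature. They concern either vector-valued spaces
$L^q(\R^d;Y)$, where the obstruction is placed in an auxiliary space $Y$
(\cite{CL}, \cite[Theorem 17.4.1]{HNVW3}), or operators constructed for the
purpose \cite{KaLa,LNVW}.

This leaves the question in which scalar function spaces the heat equation itself
has maximal regularity. In the literature it has come up one space at a time, and
has been met by changing the estimate. Besov-type spaces serve as substitutes for
$H^1$ in \cite{OS10} and for Morrey spaces in \cite{NS}. In \cite{OS22,DLWY}
the norm of $L^2(\R_+;\BMO)$ is replaced by one in which the time integral is
taken inside the supremum over balls. As recalled in \cite{DLWY}, it was noted in
\cite{OS22} that an estimate for the homogeneous equation fails in
$L^2(0,T;\BMO)$. That observation concerns the initial value and does not decide
\eqref{eq:MR}.

In this paper we answer the question for all Banach function spaces and all
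Triebel--Lizorkin spaces with indices in $[1,\infty]$. Let $M$ be the
Hardy--Littlewood maximal operator. For a Banach function space $X$ over $\R^d$
with associate space $X'$ we prove
\[
\begin{gathered}
\text{the heat equation has maximal $L^p$-regularity in $X$}\\
\Longleftrightarrow\\
\text{$X$ is a UMD space and $M$ is bounded on $X$ and on $X'$;}
\end{gathered}
\]
see Theorem \ref{thm:main}. No order continuity, convexity or invariance of $X$
is assumed, and $-\Delta$ may be replaced by any symmetric uniformly elliptic
operator in divergence form with real measurable coefficients. The necessity of
the UMD property is a local phenomenon. It persists for parabolic operators of any
order with continuous leading coefficients, and for the Stokes system, on every
open set; see Theorem \ref{thm:local}. Thus, in Banach function spaces, no method
can take these equations beyond the class of spaces in the theorem of Weis.

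In particular, the heat and Stokes equations do not have maximal regularity in
$L^{q,1}$, in $L^{q,\infty}$, or in Morrey spaces. Lack of reflexivity is not the
only obstruction, as Corollary \ref{cor:superreflexive} shows.

\medskip

For the Triebel--Lizorkin spaces $\dot F^s_{q,r}$ with $q,r\in[1,\infty]$ we find
that
\[
   \text{\eqref{eq:MR} holds in }\dot F^s_{q,r}
   \quad\Longleftrightarrow\quad
   1<q<\infty\ \text{ or }\ q=r;
\]
see Theorem \ref{thm:TL}. Hence \eqref{eq:MR} fails in $H^1$, $\BMO$ and
$\BMO^{-1}$ for every $p\in(1,\infty)$. We also determine the rate of failure: for
$q\in\{1,\infty\}$ and data involving $N$ dyadic frequency scales, the best
constant is of order $N^{|1/q-1/r|}$. In both classifications the sufficiency
follows from standard arguments, and the new part is the necessity.

\medskip

Our starting point is an idea of Lorist, van Neerven, Veraar and Weis
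\cite{LNVW}. They showed that the diagonal operator
\[
   A(x_n)_{n\ge1}=(2^nx_n)_{n\ge1}
\]
has maximal regularity on $X(\ell^2)$ only if $X$ is UMD, and that it fails to
have maximal regularity on $\ell^1(\ell^r)$ for $r>1$. We show that this operator
is present in the scalar heat equation. The index $n$ becomes a frequency, and the
outer space is $X$ itself, acting on the amplitudes. Plane waves are used in
\cite[Section 4.5]{LNVW} to extract a property of $Y$ from the Laplacian on
$L^q(\R^d;Y)$. Here there is no auxiliary space, and the amplitudes have to detect
a norm which may be very irregular. Proposition \ref{prop:criterion} deals with
this difficulty. For measurable coefficients plane waves are not available. In
that case we combine Grothendieck's inequality with a lower bound for the kernel,
as Rutsky \cite{Rut} did for the Riesz transforms.

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:criterion} we
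derive a criterion for the UMD property that involves only test functions. It is
applied to Banach function spaces in Section \ref{sec:BFS}. Section \ref{sec:TL}
treats the Triebel--Lizorkin scale.

\section{Preliminaries}\label{sec:prelim}

Scalars are complex, $p\in(1,\infty)$ is fixed, and $(\varepsilon_n)$ denotes a
sequence of independent random signs. We refer to \cite{HNVW1,HNVW2} for the UMD
property, cotype and $R$-boundedness. UMD spaces are reflexive and have finite
cotype, and their duals are UMD.

\subsection{Banach function spaces}
Let $\OO\subseteq\R^d$ be open and non-empty. By a \emph{Banach function space}
over $\OO$ we mean a Banach space $X$ of measurable functions on $\OO$, modulo
null sets, with two properties:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item if $h\in X$ and $g$ is measurable with $|g|\le|h|$, then $g\in X$ and
$\|g\|_X\le\|h\|_X$;
\item $\1_F\in X$ for every compact set $F\subseteq\OO$.
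\end{enumerate}
We write $X_c$ for the closure of $C_c(\OO)$ in $X$. It is a Banach lattice. By
(ii), uniform convergence with supports in a fixed compact set implies convergence
in $X$.

We need three facts about Banach lattices $Y$ and $Z$. First, if $Y$ does not have
finite cotype, then for every $k$ there are positive $y_1,\dots,y_k\in Y$ with
\begin{equation}\label{eq:MP}
   \min_m\|y_m\|\ge\tfrac12,\qquad \|y_1+\dots+y_k\|\le1;
\end{equation}
see \cite[Theorem 1.f.12]{LT2}. Second, we always have
\begin{equation}\label{eq:KM}
   \Big\|\Big(\sum_n|y_n|^2\Big)^{1/2}\Big\|_Y
   \lesssim\E\Big\|\sum_n\varepsilon_ny_n\Big\|_Y,
\end{equation}
and the reverse estimate holds if $Y$ has finite cotype
\cite[Theorem 7.2.13]{HNVW2}. Third, by Krivine's form of Grothendieck's
inequality \cite[Theorem 1.f.14]{LT2}, every bounded operator $T:Y\to Z$ satisfies
\begin{equation}\label{eq:Krivine}
   \Big\|\Big(\sum_n|Ty_n|^2\Big)^{1/2}\Big\|_Z
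   \lesssim\|T\|\,\Big\|\Big(\sum_n|y_n|^2\Big)^{1/2}\Big\|_Y.
\end{equation}

\begin{lemma}\label{lem:dense}
If $X_c$ has finite cotype, then $X=X_c$. In this case $X$ is order continuous
and has the Fatou property, and $X^*=X'$.
\end{lemma}

\begin{proof}
Since $X_c$ does not contain $c_0$, norm bounded increasing sequences in $X_c$
converge \cite[Theorem 1.c.4]{LT2}. The limit is the pointwise limit, because
convergent sequences in $X$ have almost everywhere convergent subsequences.

Fix $0\le\phi\in C_c(\OO)$. The real bounded Borel functions $h$ with
$\phi h\in X_c$ form a vector space which contains the bounded continuous
functions and is closed under bounded increasing limits. By the monotone class
theorem, it contains all real bounded Borel functions. Hence $X_c$ contains the
bounded measurable functions with compact support. Every $0\le h\in X$ is an
increasing limit of such functions of norm at most $\|h\|_X$, so $X=X_c$. The
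convergence of bounded increasing sequences gives order continuity and the Fatou
property, and order continuity gives $X^*=X'$.
\end{proof}

\subsection{Families of positive operators}
A family $\Gamma$ of operators on a Banach function space $Y$ is
\emph{$\ell^r$-bounded} if
\[
   \big\|\,\|(T_ng_n)_n\|_{\ell^r}\big\|_Y\le C\,\big\|\,\|(g_n)_n\|_{\ell^r}\big\|_Y
\]
for all finite sequences $(T_n)$ in $\Gamma$ and $(g_n)$ in $Y$. The two results
of this subsection are essentially known. We include their short proofs.

\begin{lemma}\label{lem:positive}
Let $Y$ have the Fatou property and let $\Gamma$ be a family of integral
operators with non-negative kernels. Suppose that there is a map $\mathcal M$,
bounded on $Y$ and on $Y'$, such that $Tg\le\mathcal Mg$ and $T^*g\le\mathcal Mg$
for all $T\in\Gamma$ and $g\ge0$. Then $\Gamma$ is $\ell^r$-bounded on $Y$ for
every $r\in[1,\infty]$.
\end{lemma}

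\begin{proof}
Let $g_n\ge0$ and $G:=\|(g_n)_n\|_{\ell^r}$. For $r=\infty$ we have
$T_ng_n\le\mathcal MG$. For $r=1$ we use
$\int h\sum_nT_ng_n\le\int G\,\mathcal Mh$ for $0\le h\in Y'$. For $1<r<\infty$,
H\"older's inequality gives
\[
   \|(T_ng_n)_n\|_{\ell^r}
   \le(\mathcal MG)^{1-1/r}\Big(\sum_nT_n(g_n^rG^{1-r})\Big)^{1/r}.
\]
Since $\sum_ng_n^rG^{1-r}=G$, the result follows from the case $r=1$ and the
inequality $\|g^{1-\theta}h^\theta\|_Y\le\|g\|_Y^{1-\theta}\|h\|_Y^\theta$.
\end{proof}

Let $V_\rho h(x)$ denote the average of $h$ over the ball $B(x,\rho)$. For the next
result compare \cite{Rut} and \cite[Section 2.4]{KLW}.

\begin{proposition}\label{prop:averages}
Let $X$ be a UMD Banach function space over $\R^d$. Suppose that
\[
   \Big\|\Big(\sum_n|V_{\rho_n}h_n|^2\Big)^{1/2}\Big\|_X
   \le C\Big\|\Big(\sum_nh_n^2\Big)^{1/2}\Big\|_X
\]
for all finite sequences of radii $\rho_n>0$ and of non-negative
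$h_n\in C_c^\infty(\R^d)$. Then $M$ is bounded on $X$ and on $X'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dense}, Fatou's lemma and positivity, the family
$\Gamma=\{V_\rho:\rho>0\}$ is $\ell^2$-bounded on $X$. We use the following
factorisation theorem \cite[Theorem 2.3.1]{KLW}. If $\Gamma$ is $\ell^2$-bounded
on an order continuous Banach function space $X$, there is a constant $C$ such
that for all $g_0,g_1\in X$ one can find a weight $w$ with
\[
   \|g_0\|_{L^2(w)}\le C\|g_0\|_X,\qquad
   \|g_1\|_X\le C\|g_1\|_{L^2(w)},\qquad
   \|Th\|_{L^2(w)}\le C\|h\|_{L^2(w)}
\]
for all $T\in\Gamma$ and $h\in X\cap L^2(w)$.

Let $B$ be a ball of radius $\rho$. On $B$, the function $2^dV_{2\rho}h$ dominates
the average of $h\ge0$ over $B$. Taking $h=\1_B\min(w^{-1},k)$ and letting
$k\to\infty$, we see that $w$ is an $A_2$-weight, with a bound independent of
$g_0$ and $g_1$. For $g\in X$ take $g_0=g$ and $g_1=\1_{B(0,k)}\min(Mg,k)$. By
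Muckenhoupt's theorem \cite{Muck},
\[
   \|g_1\|_X\lesssim\|Mg\|_{L^2(w)}\lesssim\|g\|_{L^2(w)}\lesssim\|g\|_X.
\]
Letting $k\to\infty$ shows that $M$ is bounded on $X$. The operators $V_\rho$ are
symmetric, so they are $\ell^2$-bounded on $X'=X^*$, and the same argument applies
there.
\end{proof}

\subsection{The diagonal multiplier}
The negative generator $A$ of a bounded analytic semigroup on a Banach space $Y$
has \emph{maximal $L^p$-regularity} if the mild solution of $u'+Au=f$, $u(0)=0$,
satisfies $\|Au\|_{L^p(\R_+;Y)}\le C\|f\|_{L^p(\R_+;Y)}$ for all
$f\in L^p(\R_+;Y)$. For $\lambda>0$ put
\[
   K_\lambda g(t):=\int_0^\infty\lambda e^{-\lambda s}g(t-s)\dd s,\qquad t\in\R.
\]

\begin{theorem}[{\cite[Theorem 3.9]{LNVW}}]\label{thm:diagonal}
Let $X$ be an order continuous Banach function space. The operator
$A(x_n)_{n\ge1}=(2^nx_n)_{n\ge1}$ has maximal $L^p$-regularity on $X(\ell^2)$ if
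and only if $X$ is a UMD space.
\end{theorem}

For this operator $Au=(K_{2^n}f_n)_{n\ge1}$. Hence an order continuous space $X$
is UMD as soon as $\{K_\lambda:\lambda>0\}$ is $\ell^2$-bounded on $L^p(\R;X)$.

\section{A criterion for the UMD property}\label{sec:criterion}

A differential equation gives access only to smooth functions, and these need not
be dense in $X$. In this section we prove a version of Theorem \ref{thm:diagonal}
which requires no more than that. The functions in the first lemma are a dual form
of those in \cite[Proposition 3.4]{LNVW}.

\begin{lemma}\label{lem:test}
There is a constant $c>0$ with the following property. Let $N\ge1$ and
$J_m:=[m4^{-N},(m+1)4^{-N})$ for $1\le m\le4^N$. Then there are non-negative
functions $g_{m,n}\in C_c^\infty(-1,1)$, $1\le n\le N$, such that for all $m$ and
$n$,
\begin{equation}\label{eq:test}
   \sum_{l=1}^Ng_{m,l}\le1\ \text{ on }\R,\qquad
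   K_{4^n}g_{m,n}\ge c\ \text{ on }J_m.
\end{equation}
Moreover, for $q\in\{1,\infty\}$ and $r\in[1,\infty]$, the operator
$(g_n)_{n=1}^N\mapsto(K_{4^n}g_n)_{n=1}^N$ has norm at least
$\frac c2N^{|1/q-1/r|}$ on $L^p(\R;\ell^q_{4^N}(\ell^r_N))$.
\end{lemma}

\begin{proof}
Fix a non-zero $\chi\in C_c^\infty(1,4)$ with $0\le\chi\le1$. Put $t_m:=m4^{-N}$
and
\[
   g_{m,n}(t):=\chi(4^n(t_m-t)).
\]
For fixed $m$ these functions have disjoint supports in $(t_m-1,t_m)$. For
$t\in J_m$,
\[
   K_{4^n}g_{m,n}(t)=e^{-4^n(t-t_m)}\int_1^4\chi(s)e^{-s}\dd s
   \ge e^{-1}\int_1^4\chi(s)e^{-s}\dd s=:c.
\]
This proves \eqref{eq:test}.

In $L^p(\R;\ell^\infty_{4^N}(\ell^r_N))$ the array $(g_{m,n})$ has norm at most
$2$. Its image has norm at least $cN^{1/r}$, because the intervals $J_m$ have
total length $1$. This settles the case $q=\infty$. The adjoint of $K_\lambda$ is
its reflection in time, so the case $q=1$ follows by applying the case $q=\infty$
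with $p'$ and $r'$.
\end{proof}

For a Banach function space $X$ over $\OO$ and $r\in\{1,2\}$ we consider the
inequality
\begin{equation}\label{eq:criterion}
   \Big\|\Big(\sum_{n=1}^N|K_{\lambda_n}g_n|^2\Big)^{1/2}\Big\|_{L^p(\R;X)}
   \le C\Big\|\Big(\sum_{n=1}^Ng_n^r\Big)^{1/r}\Big\|_{L^p(\R;X)}.
\end{equation}
It is required for all $N$, all $\lambda_n>0$ and all non-negative
$g_n\in C_c^\infty(\R\times\OO)$.

\begin{proposition}\label{prop:criterion}
Let $X$ be a Banach function space over $\OO$.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item If \eqref{eq:criterion} holds with $r=1$, then $X=X_c$ and $X$ has finite
cotype.
\item If \eqref{eq:criterion} holds with $r=2$, then $X$ is a UMD space.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Suppose that $X_c$ does not have finite cotype, and let $N\ge1$. By
\eqref{eq:MP} and approximation, there are non-negative
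$y_1,\dots,y_{4^N}\in C_c^\infty(\OO)$ with $\|y_m\|_X\ge\frac14$ and
$\|\sum_my_m\|_X\le2$. Take $\lambda_n=4^n$ and
\[
   g_n(t,x):=\sum_mg_{m,n}(t)y_m(x).
\]
By \eqref{eq:test}, $\sum_ng_n\le\1_{(-1,1)}\otimes\sum_my_m$. The right-hand side
of \eqref{eq:criterion} is therefore at most $4C$. For $t\in J_m$ we have
$K_{4^n}g_n(t)\ge cy_m$ for every $n$, so the left-hand side is at least
$\frac c4\sqrt N$. For large $N$ this is impossible. Thus $X_c$ has finite cotype,
and Lemma \ref{lem:dense} applies.

(2): The inequality with $r=2$ implies the one with $r=1$. By (1) and Lemma
\ref{lem:dense}, $X$ is order continuous, and the non-negative test functions are
dense in the positive cone of $L^p(\R;X)$. Since $|K_\lambda g|\le K_\lambda|g|$,
the family $\{K_\lambda:\lambda>0\}$ is $\ell^2$-bounded on $L^p(\R;X)$. Now apply
Theorem \ref{thm:diagonal}.
\end{proof}

\section{Maximal regularity in Banach function spaces}\label{sec:BFS}

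We verify \eqref{eq:criterion} in two situations. In Subsection \ref{ss:local} we
start from an interior estimate and use plane waves. In Subsection \ref{ss:global}
we work on the whole space, where the heat kernel leads to a full
characterisation. Examples follow in Subsection \ref{ss:examples}.

\subsection{Differential operators on open sets}\label{ss:local}
Let $k\ge1$ and $D=-i\nabla$, and consider
\[
   P=\sum_{|\alpha|\le k}a_\alpha D^\alpha,\qquad a_\alpha\in L^\infty_{\rm loc}(\OO).
\]
We assume that for some $\omega\in\R^d$ and $\delta>0$ the function
\[
   a(x):=\sum_{|\alpha|=k}a_\alpha(x)\omega^\alpha
\]
is continuous on $\OO$ and satisfies $\delta\le\Re a\le1$. This is the case for
every uniformly strongly elliptic operator with bounded continuous leading
coefficients.

\begin{theorem}\label{thm:local}
Let $X$ be a Banach function space over $\OO$ and let $T\in(0,\infty)$. Suppose
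that
\begin{equation}\label{eq:apriori}
   \|\partial_tu\|_{L^p(0,T;X)}
   \le C\big(\|\partial_tu+Pu\|_{L^p(0,T;X)}+\|u\|_{L^p(0,T;X)}\big)
\end{equation}
for all $u\in C_c^\infty((0,T)\times\OO)$. Then $X$ is a UMD space.

If $d\ge2$ and $P=-\Delta$, the same conclusion holds when \eqref{eq:apriori} is
assumed instead for all divergence-free vector fields
$u\in C_c^\infty((0,T)\times\OO;\mathbb C^d)$.
\end{theorem}

Every realisation of $P$ with maximal $L^p$-regularity whose domain contains
$C_c^\infty(\OO)$ satisfies \eqref{eq:apriori}. Likewise, the second assertion
applies to the Stokes system, since the fields in question solve it with zero
pressure. Boundary conditions play no role in either case.

\begin{proof}
Write $Y:=L^p(\R;X)$ and fix $\lambda_1,\dots,\lambda_N>0$. The implicit constants
in $\lesssim$ do not depend on $N$ or on the $\lambda_n$.

\smallskip
\emph{Step 1: Plane waves.}
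Let $v_1,\dots,v_N\in C_c^\infty(\R\times\OO)$ and put
$h_n:=(\partial_t+\lambda_na)v_n$. After a translation in time, the $v_n$ are
supported in $\{t>0\}$. For $R>0$ define
\[
   e_n(x):=\exp\big(i(R\lambda_n)^{1/k}\omega\cdot x\big),\qquad
   u(t,x):=\sum_n\varepsilon_ne_n(x)v_n(Rt,x).
\]
For large $R$, the function $u$ is admissible in \eqref{eq:apriori}. By the
Leibniz rule,
\[
   P(e_nv_n)=R\lambda_na\,e_nv_n+O(R^{1-1/k}),
\]
where the error is uniform and supported in a fixed compact set. Insert $u$ in
\eqref{eq:apriori}, rescale time, and divide by $R^{1-1/p}$. We obtain
\[
   \Big\|\sum_n\varepsilon_ne_n\partial_tv_n\Big\|_Y
   \le C\Big\|\sum_n\varepsilon_ne_nh_n\Big\|_Y+O(R^{-1/k}),
\]
and hence, by the triangle inequality,
\begin{equation}\label{eq:waves}
   \Big\|\sum_n\varepsilon_ne_n\lambda_nav_n\Big\|_Y
   \le(C+1)\Big\|\sum_n\varepsilon_ne_nh_n\Big\|_Y+O(R^{-1/k}).
\end{equation}

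In the divergence-free case, let $\omega$ be the first coordinate vector, so that
$a=1$. We take $u=(-\partial_2\psi,\partial_1\psi,0,\dots,0)$ with
\[
   \psi(t,x):=\sum_n\varepsilon_n\frac{e_n(x)}{i(R\lambda_n)^{1/2}}\,v_n(Rt,x).
\]
This field is the previous function times the second coordinate vector, plus terms
of the same form with an extra factor $R^{-1/2}$. So \eqref{eq:waves} holds again.

\smallskip
\emph{Step 2: Averaging over the signs.}
Take expectations in \eqref{eq:waves}. On the left we use \eqref{eq:KM},
$|e_n|=1$ and $|a|\ge\delta$. On the right we use
$|\sum_n\varepsilon_ne_nh_n|\le\sum_n|h_n|$. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:ode}
   \Big\|\Big(\sum_n|\lambda_nv_n|^2\Big)^{1/2}\Big\|_Y
   \lesssim\Big\|\Big(\sum_n|h_n|^r\Big)^{1/r}\Big\|_Y
\end{equation}
with $r=1$. If $X$ has finite cotype, then so does $Y$. We can then use the
reverse of \eqref{eq:KM} on the right, and \eqref{eq:ode} holds with $r=2$.

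\smallskip
\emph{Step 3: Conclusion.}
Given non-negative $g_n\in C_c^\infty(\R\times\OO)$, set
\[
   v_n(t,x):=e^{-i\lambda_nt\Im a(x)}
   \int_0^\infty e^{-\lambda_ns\Re a(x)}g_n(t-s,x)\dd s.
\]
Then $|(\partial_t+\lambda_na)v_n|=g_n$, and
$|\lambda_nv_n|\ge K_{\lambda_n}g_n$ because $\Re a\le1$. The functions $v_n$ and
$\partial_tv_n$ are continuous. They vanish outside $[t_0,\infty)\times F$ for
some $t_0$ and some compact $F\subseteq\OO$, and they decay exponentially in $t$,
uniformly in $x$. By truncation and mollification, \eqref{eq:ode} extends to these
$v_n$.

It follows that \eqref{eq:criterion} holds with $r=1$. By Proposition
\ref{prop:criterion}(1), $X$ has finite cotype. Hence \eqref{eq:criterion} also
holds with $r=2$, and $X$ is UMD by Proposition \ref{prop:criterion}(2).
\end{proof}

\subsection{Operators in divergence form}\label{ss:global}
Let $L=-\operatorname{div}(b\nabla)$ on $\R^d$, where the matrix function $b$ is
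real, symmetric, measurable, bounded and uniformly elliptic. The case $L=-\Delta$
is included. The kernel $p_z(x,y)$ of $e^{-zL}$ is holomorphic in $z$ for
$\Re z>0$, and there is a $\mu>0$ such that
\begin{align}
   |p_z(x,y)|&\le C_\theta|z|^{-d/2}e^{-c_\theta|x-y|^2/|z|},
     &&|\arg z|\le\theta<\tfrac\pi2,\label{eq:gauss}\\
   p_t(y,y)&\ge ct^{-d/2},&&t>0,\label{eq:diag}\\
   |p_t(x,y)-p_t(x',y)|&\le Ct^{-d/2}\big(|x-x'|/\sqrt t\big)^\mu,&&t>0;
     \label{eq:nash}
\end{align}
see \cite{Aro,Nash} and \cite[Chapter 3]{Dav}. For $f\in C_c^\infty(\R\times\R^d)$
we write
\[
   u_f(t):=\int_0^\infty e^{-sL}f(t-s)\dd s.
\]
If $f$ is supported in $\{t>0\}$, this is the solution of $\partial_tu+Lu=f$ with
$u(0)=0$.

\begin{lemma}\label{lem:kernel}
There are $c,\eta>0$ such that $-\partial_tp_t(x,y)\ge ct^{-d/2-1}$ whenever
$|x-y|\le\eta\sqrt t$.
\end{lemma}

\begin{proof}
Write $\dot p_t=\partial_tp_t$. By the spectral theorem, the function
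$t\mapsto p_t(y,y)=\|p_{t/2}(\cdot,y)\|_{L^2}^2$ is convex. By \eqref{eq:gauss} and
\eqref{eq:diag}, for a sufficiently large constant $\Lambda$ we therefore have
\[
   -\dot p_t(y,y)\ge\frac{p_t(y,y)-p_{\Lambda t}(y,y)}{(\Lambda-1)t}
   \gtrsim t^{-d/2-1}.
\]
Cauchy's formula and \eqref{eq:gauss} give $\|\dot p_t(\cdot,y)\|_{L^1}\lesssim1/t$.
Since $\dot p_t(x,y)=\int p_{t/2}(x,x')\dot p_{t/2}(x',y)\dd x'$, it follows from
\eqref{eq:nash} that
\[
   |\dot p_t(x,y)-\dot p_t(y,y)|\lesssim t^{-d/2-1}\big(|x-y|/\sqrt t\big)^\mu.
\]
It remains to take $\eta$ small.
\end{proof}

\begin{lemma}\label{lem:Rsect}
Let $X$ be a Banach function space over $\R^d$ with finite cotype, and let $M$ be
bounded on $X$ and on $X'$. Then $(e^{-tL})_{t\ge0}$ is an analytic $C_0$-semigroup
on $X$, and $\{e^{-zL}:|\arg z|\le\theta\}$ is $R$-bounded for every
$\theta<\frac\pi2$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, these operators are dominated by convolutions with Gaussians,
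which are in turn dominated by a multiple of $M$. They are $\ell^2$-bounded by
Lemmas \ref{lem:dense} and \ref{lem:positive}, and hence $R$-bounded by
\eqref{eq:KM} and its reverse. By dominated convergence, $z\mapsto e^{-zL}h$ is
weakly holomorphic for $h\in X$, since $X^*=X'$. For $h\in C_c(\R^d)$ we have
$e^{-tL}h\to h$ in $L^2$ as $t\downarrow0$, and $|e^{-tL}h|\lesssim Mh\in X$. By
order continuity the convergence takes place in $X$. Strong continuity follows
since $X=X_c$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For a Banach function space $X$ over $\R^d$ the following assertions are
equivalent:
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item there is a constant $C$ such that for all $f\in C_c^\infty(\R_+\times\R^d)$
we have $\partial_tu_f\in L^p(\R_+;X)$ and
\[
   \|\partial_tu_f\|_{L^p(\R_+;X)}\le C\|f\|_{L^p(\R_+;X)};
\]
\item $(e^{-tL})_{t\ge0}$ is a bounded analytic $C_0$-semigroup on $X$ whose
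negative generator has maximal $L^p$-regularity;
\item $X$ is a UMD space and $M$ is bounded on $X$ and on $X'$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem 4.2]{Weis}, the negative generator of an analytic semigroup on a
UMD space has maximal $L^p$-regularity if the semigroup is $R$-bounded on a
sector. Thus (3)$\Rightarrow$(2) follows from Lemma \ref{lem:Rsect}. The
implication (2)$\Rightarrow$(1) is clear. We prove (1)$\Rightarrow$(3) in three
steps. Write $Y:=L^p(\R;X)$.

\smallskip
\emph{Step 1: Parabolic averages.}
By translation invariance and density, $Tf:=\partial_tu_f$ extends to a bounded
operator from the Banach lattice $L^p(\R;X_c)$ into $Y$. For $\tau>0$ let
$B_\tau g(t,x)$ be the average of $g$ over the set
\[
   W:=\big\{(s,y):\ \tau\le t-s\le2\tau,\ |x-y|\le\tfrac\eta4\sqrt\tau\big\},
\]
with $\eta$ as in Lemma \ref{lem:kernel}. We claim that
\begin{equation}\label{eq:parabolic}
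   \Big\|\Big(\sum_n|B_{\tau_n}g_n|^2\Big)^{1/2}\Big\|_Y
   \lesssim\Big\|\Big(\sum_ng_n^2\Big)^{1/2}\Big\|_Y
\end{equation}
for all finite sequences of $\tau_n>0$ and of non-negative
$g_n\in C_c^\infty(\R\times\R^d)$.

Choose a smooth non-negative partition of unity $(\chi^\tau_j)_j$ on
$\R\times\R^d$ by parabolic rescaling of a fixed periodic one. We arrange that each
support has diameter at most $\tau/2$ in time and at most $\frac\eta4\sqrt\tau$ in
space. The number of supports meeting $W$ is then bounded in terms of $d$ and
$\eta$. On each of these supports,
\[
   \tfrac12\tau\le t-s\le\tfrac52\tau,\qquad
   |x-y|\le\tfrac\eta2\sqrt\tau\le\eta\sqrt{t-s}.
\]
For such $j$ and for test functions $g\ge0$, Lemma \ref{lem:kernel} gives
\[
   -T(\chi_j^\tau g)(t,x)
   =-\iint\dot p_{t-s}(x,y)(\chi^\tau_jg)(s,y)\dd y\dd s
   \gtrsim\tau^{-d/2-1}\iint\chi_j^\tau g.
\]
Summing over these $j$ and using the Cauchy--Schwarz inequality, we get
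\[
   B_\tau g\lesssim\Big(\sum_j|T(\chi_j^\tau g)|^2\Big)^{1/2}.
\]
Since $\sum_j(\chi_j^\tau g)^2\le g^2$, the claim follows by applying
\eqref{eq:Krivine} to the finitely many non-zero functions $\chi_j^{\tau_n}g_n$.

\smallskip
\emph{Step 2: The UMD property.}
Apply \eqref{eq:parabolic} to the functions $g_n(Rt,x)$ and the parameters
$\tau_n/R$, and rescale time. This leaves the averages in time as they were and
multiplies the radii of the balls by $R^{-1/2}$. As $R\to\infty$, the resulting
averages converge uniformly, with supports in a fixed compact set. Thus
\eqref{eq:parabolic} remains true when $B_\tau$ is replaced by
\[
   B^0_\tau g(t,x):=\frac1\tau\int_\tau^{2\tau}g(t-s,x)\dd s.
\]
For $g\ge0$ we have
\[
   K_\lambda g\le\sum_{l\in\Z}2^le^{-2^l}B^0_{2^l/\lambda}g,
\]
and the coefficients are summable. Hence \eqref{eq:criterion} holds with $r=2$,
and $X$ is UMD by Proposition \ref{prop:criterion}.

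\smallskip
\emph{Step 3: The maximal operator.}
Let $\rho_n>0$ and $0\le h_n\in C_c^\infty(\R^d)$ be finite sequences. Define
$\tau_n$ by $\frac\eta4\sqrt{\tau_n}=\rho_n$ and put $S:=2\max_n\tau_n$. Take
$\phi\in C_c^\infty(-S,3S)$ with $0\le\phi\le1$ and $\phi=1$ on $[0,2S]$. For
$t\in[S,2S]$ we have $B_{\tau_n}(\phi\otimes h_n)(t,\cdot)=V_{\rho_n}h_n$.
Therefore \eqref{eq:parabolic} yields
\[
   S^{1/p}\Big\|\Big(\sum_n|V_{\rho_n}h_n|^2\Big)^{1/2}\Big\|_X
   \lesssim(4S)^{1/p}\Big\|\Big(\sum_nh_n^2\Big)^{1/2}\Big\|_X.
\]
By Proposition \ref{prop:averages}, $M$ is bounded on $X$ and on $X'$.
\end{proof}

\subsection{Examples}\label{ss:examples}
Condition (3) in Theorem \ref{thm:main} involves neither $p$ nor $L$. For the
classical spaces it is easy to check.

\begin{corollary}\label{cor:classical}
Let $L$ be as in Subsection \ref{ss:global}, and let $1<q<\infty$.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
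\item On a rearrangement invariant Banach function space over $\R^d$, $L$ has
maximal $L^p$-regularity if and only if the space is UMD.
\item On the Lorentz space $L^{q,r}(\R^d)$, $1\le r\le\infty$, $L$ has maximal
$L^p$-regularity if and only if $1<r<\infty$.
\item Maximal $L^p$-regularity fails in the Morrey spaces $\mathcal M^q_r(\R^d)$,
$1\le r<q$, and in the uniformly local spaces $L^q_{\rm uloc}(\R^d)$.
\end{enumerate}
The negative assertions hold already for test functions, and they also hold for
the operators of Theorem \ref{thm:local}.
\end{corollary}

\begin{proof}
A rearrangement invariant UMD space has non-trivial Boyd indices
\cite[Section 2.b]{LT2}. By the Lorentz--Shimogaki theorem \cite[Chapter 3]{BS},
$M$ is bounded on it and on its associate space. This gives (1). For
$1<r<\infty$ the space $L^{q,r}$ is UMD by real interpolation. The remaining
spaces are not reflexive.
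\end{proof}

The space $L^{q,1}$ satisfies the hypotheses of Lemma \ref{lem:Rsect}, so the
Laplacian on it is $R$-sectorial of angle $0$. By real interpolation it also has a
bounded $H^\infty$-calculus of angle $0$. That these two properties do not imply
maximal regularity was shown in \cite{LNVW} for a diagonal operator. We now see
that the Laplacian on a classical space is an example as well.

Next we show that the UMD property in Theorem \ref{thm:main} cannot be weakened to
superreflexivity.

\begin{corollary}\label{cor:superreflexive}
There is a superreflexive Banach function space $X$ over $\R^d$ such that $M$ is
bounded on $X$ and on $X'$, and $-\Delta$ is $R$-sectorial of angle $0$ on $X$,
but \eqref{eq:MR} fails for every $p\in(1,\infty)$.
\end{corollary}

\begin{proof}
Bourgain \cite{Bou} constructed a superreflexive space with an unconditional basis
which is not UMD; see also \cite[Section 4.3.c]{HNVW1}. By a theorem of Davis
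\cite[Theorem 3.b.2]{LT1}, it embeds into a superreflexive space $E$ with a
symmetric basis, which we index by $\Z$. Put $D_k:=\{2^k\le|x|<2^{k+1}\}$ and
define
\[
   \|h\|_X:=\big\|(\|h\|_{L^2(D_k)})_{k\in\Z}\big\|_E.
\]
The space $X$ inherits non-trivial convexity and concavity from $E$, so it is
superreflexive \cite[Section 1.f]{LT2}. It contains $E$, so it is not UMD.

The $L^2$-boundedness of $M$ for $|k-l|\le1$, and the Cauchy--Schwarz inequality
for $|k-l|\ge2$, give
\[
   \|M(\1_{D_l}h)\|_{L^2(D_k)}\lesssim2^{-d|k-l|/2}\|h\|_{L^2(D_l)}.
\]
Shifts are isometries on $E$, and therefore $M$ is bounded on $X$. The same holds
for $X'$, which is built from $E'$ in the same way. Now apply Lemma
\ref{lem:Rsect} and Theorem \ref{thm:main}.
\end{proof}

\section{Hardy, \texorpdfstring{$\BMO$}{BMO} and Triebel--Lizorkin spaces}
\label{sec:TL}

The spaces in this section need not be function lattices, so Theorem
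\ref{thm:main} does not apply. However, their norms separate the dyadic
frequencies, and plane waves reproduce the diagonal multiplier on $L^q(\ell^r)$.

\subsection{Definitions}
Let $\psi$ be a smooth radial function with $\psi(\xi)=1$ for $|\xi|\le\frac54$
and $\psi(\xi)=0$ for $|\xi|\ge\frac32$. Define $\varphi_j$ by
$\widehat\varphi_j(\xi)=\psi(2^{-j}\xi)-\psi(2^{1-j}\xi)$ for $j\in\Z$. On the
annulus $\frac34\le2^{-n}|\xi|\le\frac54$ we then have $\widehat\varphi_n=1$, and
$\widehat\varphi_j=0$ for $j\ne n$. For $s\in\R$ and $q,r\in[1,\infty]$ put
\begin{align*}
   \|h\|_{\dot F^s_{q,r}}&:=\|(2^{js}\varphi_j*h)_j\|_{L^q(\ell^r)},
      &&q<\infty\text{ or }q=r=\infty,\\
   \|h\|_{\dot F^s_{\infty,r}}&:=\sup_Q\Big(\frac1{|Q|}\int_Q
      \sum_{2^{-j}\le\ell(Q)}|2^{js}\varphi_j*h|^r\dd x\Big)^{1/r},&&r<\infty,
\end{align*}
where $Q$ runs over the dyadic cubes and $\ell(Q)$ is the side length. One has
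$\dot F^s_{\infty,r}\hookrightarrow\dot F^s_{\infty,\infty}$ and
\[
   H^1=\dot F^0_{1,2},\qquad\BMO=\dot F^0_{\infty,2},\qquad
   \BMO^{-1}=\dot F^{-1}_{\infty,2};
\]
see \cite{FJ}.

Let $\mathcal S_c$ be the space of Schwartz functions with compactly supported
Fourier transform. We call $f\in C_c(\R_+)\otimes\mathcal S_c$ \emph{admissible} if
its spatial Fourier support does not contain $0$. Let $u_f$ be the corresponding
solution of the heat equation. Since $\partial_tu_f=f+\Delta u_f$, the estimate
\eqref{eq:MR} is equivalent to
\begin{equation}\label{eq:TL}
   \|\Delta u_f\|_{L^p(\R_+;\dot F^s_{q,r})}\le C\|f\|_{L^p(\R_+;\dot F^s_{q,r})}.
\end{equation}
We denote by $C_N$ the best constant in \eqref{eq:TL} for admissible $f$ with
Fourier support in $\{1\le|\xi|\le2^{N+1}\}$.

\subsection{The classification}

\begin{theorem}\label{thm:TL}
Let $s\in\R$ and $q,r\in[1,\infty]$. The estimate \eqref{eq:TL} holds for all
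admissible $f$ if and only if $1<q<\infty$ or $q=r$. If $q\in\{1,\infty\}$, then
\[
   C_N\eqsim N^{|1/q-1/r|},\qquad N\ge1,
\]
with constants independent of $N$.
\end{theorem}

\begin{proof}
\emph{Step 1: The positive cases.}
These are known; see \cite{DPG,OS10,KU}. We give a proof that covers all of them.
With $\widetilde\varphi_j:=\varphi_{j-1}+\varphi_j+\varphi_{j+1}$, scaling and
integration by parts show that
\[
   |\Delta e^{t\Delta}\widetilde\varphi_j(x)|\lesssim
   k_j(t,x):=\1_{\{t>0\}}4^je^{-c4^jt}\,2^{jd}(1+2^j|x|)^{-d-1}.
\]
Hence $|\varphi_j*\Delta u_f|\lesssim k_j*|\varphi_j*f|$, where the convolution
with $k_j$ is taken in space and time.

The convolutions with $k_j$ and their adjoints are dominated by a multiple of
$M_tM_x$, the composition of the maximal operators in $t$ and in $x$. If
$1<q<\infty$, this operator is bounded on $L^p(\R;L^q)$ and on $L^{p'}(\R;L^{q'})$
by the Fefferman--Stein inequality. Lemma \ref{lem:positive} then gives
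\eqref{eq:TL} for every $r$. If $q=r$, we first take $L^q$-norms in $x$ and then
apply Lemma \ref{lem:positive} on $L^p(\R)$. This step does not use the special
form of $f$.

\smallskip
\emph{Step 2: The upper bound for $C_N$.}
If $h$ has Fourier support in $\{1\le|\xi|\le2^{N+1}\}$, then at most $N+2$ of the
functions $\varphi_j*h$ are non-zero. Thus
\begin{align*}
   \|h\|_{\dot F^s_{1,r}}&\le\|h\|_{\dot F^s_{1,1}}
      \lesssim N^{1-1/r}\|h\|_{\dot F^s_{1,r}},\\
   \|h\|_{\dot F^s_{\infty,\infty}}&\lesssim\|h\|_{\dot F^s_{\infty,r}}
      \lesssim N^{1/r}\|h\|_{\dot F^s_{\infty,\infty}}.
\end{align*}
The upper bound now follows from the case $q=r$ of Step 1.

\smallskip
\emph{Step 3: The lower bound for $C_N$.}
Let $q\in\{1,\infty\}$ and $g_1,\dots,g_N\in C_c(\R_+)\otimes\mathcal S_c$. Define
\begin{equation}\label{eq:fR}
   f_R(t,x):=\sum_{n=1}^N2^{-ns}e^{i2^nx_1}g_n(t,x/R).
\end{equation}
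For large $R$, the $n$-th term has Fourier support in
$\{\frac34\le2^{-n}|\xi|\le\frac54\}$, and so it equals $\varphi_n*f_R$. Taking
Fourier transforms in $x$, we find
\[
   -\Delta u_{f_R}(t,x)=\sum_{n=1}^N2^{-ns}e^{i2^nx_1}w_{n,R}(t,x/R),
\]
where
\[
   \widehat{w_{n,R}}(\cdot,\zeta)=K_{\lambda}\,\widehat{g_n}(\cdot,\zeta)
   \quad\text{with}\quad\lambda=|(2^n,0,\dots,0)+\zeta/R|^2.
\]
For each $t$, these Fourier transforms have supports in a fixed compact set and
converge with all derivatives as $R\to\infty$. Hence
$w_{n,R}(t)\to K_{4^n}g_n(t)$ in the Schwartz space.

If $q=1$, then
\[
   \|f_R(t)\|_{\dot F^s_{1,r}}=R^d\|(g_n(t))_n\|_{L^1(\ell^r)},\qquad
   \|\Delta u_{f_R}(t)\|_{\dot F^s_{1,r}}=R^d\|(w_{n,R}(t))_n\|_{L^1(\ell^r)}.
\]
If $q=\infty$, then
$\|f_R(t)\|_{\dot F^s_{\infty,r}}\le\|(g_n(t))_n\|_{L^\infty(\ell^r)}$. Moreover,
for any $x_0\in\R^d$, testing with the dyadic unit cube that contains $Rx_0$ gives
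\[
   \liminf_{R\to\infty}\|\Delta u_{f_R}(t)\|_{\dot F^s_{\infty,r}}
   \ge\|(K_{4^n}g_n(t,x_0))_n\|_{\ell^r}.
\]
In both cases Fatou's lemma yields
\begin{equation}\label{eq:extracted}
   \|(K_{4^n}g_n)_n\|_{L^p(\R_+;L^q(\ell^r_N))}
   \le C_N\|(g_n)_n\|_{L^p(\R_+;L^q(\ell^r_N))}.
\end{equation}

By density and translation in time, \eqref{eq:extracted} holds on $\R$ for all
$g_n\in L^p(\R;Z)$, where $Z=L^1(\R^d)$ if $q=1$ and $Z=C_0(\R^d)$ if $q=\infty$.
Disjointly supported bump functions embed $\ell^q_{4^N}(\ell^r_N)$ isometrically
into $Z(\ell^r_N)$. Therefore $C_N\ge\frac c2N^{|1/q-1/r|}$ by Lemma
\ref{lem:test}. In particular, \eqref{eq:TL} fails if $q\in\{1,\infty\}$ and
$r\ne q$.
\end{proof}

\begin{corollary}\label{cor:BMO}
The heat equation does not have maximal $L^p$-regularity in $H^1(\R^d)$,
$\BMO(\R^d)$ or $\BMO^{-1}(\R^d)$ for any $p\in(1,\infty)$. In each of these
spaces $C_N\eqsim\sqrt N$. Moreover, there is no constant $C$ such that
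\[
   \|\Delta u_f\|_{L^p(\R_+;\BMO)}\le C\|f\|_{L^p(\R_+;L^\infty)}
\]
for all admissible $f$.
\end{corollary}

\begin{proof}
Only the last assertion is not contained in Theorem \ref{thm:TL}. For $s=0$, the
function in \eqref{eq:fR} satisfies
$\|f_R(t)\|_{L^\infty}\le\|(g_n(t))_n\|_{L^\infty(\ell^1)}$. The stated estimate
would therefore give \eqref{eq:extracted} for $q=\infty$ with $\ell^2_N$ on the
left, $\ell^1_N$ on the right, and a constant independent of $N$. This contradicts
\eqref{eq:test}.
\end{proof}

\begin{remark}
The estimate \eqref{eq:TL} is invariant under the scaling
$f\mapsto f(4^kt,2^kx)$. The negative results therefore hold on every bounded time
interval. On functions with Fourier support in $\{|\xi|\ge2\}$ the homogeneous and
inhomogeneous norms are equivalent, so these results also hold for $F^s_{q,r}$,
and in particular for the local spaces $h^1$ and $\mathrm{bmo}$. Since only
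admissible $f$ were used, passing to the closure of the Schwartz functions does not
restore maximal regularity.
\end{remark}

\end{document}
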